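\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\epi}[2]{\begin{center}``#1''\end{center}\begin{flushright}--- #2\end{flushright}}

\title{Ramsey equivalence of connected graphs:\\ trees and $3$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two graphs are \emph{Ramsey equivalent} if exactly the same graphs are Ramsey for them. Fox, Grinshpun, Liebenau, Person and Szab\'o proved that a clique is equivalent to no other connected graph, and asked whether two non-isomorphic connected graphs can ever be equivalent.

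We settle this problem for trees: no tree is equivalent to another connected graph. We prove the same for every $3$-connected graph, and hence for almost every graph, and for every connected graph whose $2$-density drops when a suitable edge is deleted. These results hold for any number of colours. The question for arbitrary connected graphs remains open.

Our proofs adapt a colour-forcing argument that Das and Treglown used for randomly perturbed graphs. We combine it with the girth Ramsey theorem and with the counting argument behind the recent proof of the Erd\H{o}s--S\'os conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\epi{All animals are equal, but some animals are more equal than others.}{George Orwell, \emph{Animal Farm} (1945)}

Let $q\ge2$. A graph $G$ is \emph{$(H,q)$-Ramsey} if every colouring of its edges with $q$ colours contains a monochromatic copy of $H$. Two graphs $H$ and $H'$ are \emph{$q$-equivalent} if the $(H,q)$-Ramsey graphs are precisely the $(H',q)$-Ramsey graphs. A connected graph $H$ is \emph{$q$-isolated} if every connected graph that is $q$-equivalent to $H$ is isomorphic to $H$. In other words, $H$ can be recognised among connected graphs from its Ramsey graphs alone.

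\subsection{Ramsey equivalence}
This notion of equivalence is due to Szab\'o, Zumstein and Z\"urcher~\cite{szz}, who found non-isomorphic $2$-equivalent graphs. Bloom and Liebenau~\cite{bl} later showed that for $k\ge4$ the clique $K_k$ is even $2$-equivalent to the disjoint union of $K_k$ and $K_{k-1}$. In these examples one of the two graphs is disconnected. Fox, Grinshpun, Liebenau, Person and Szab\'o asked whether this is necessary.

\begin{question}[\cite{fglps}]\label{q:main}
Are there two non-isomorphic connected graphs that are $2$-equivalent?
\end{question}

They answered the question when one graph is a clique. Clemens, Liebenau and Reding extended their theorem to more colours.

\begin{theorem}[\cite{clr,fglps}]\label{thm:cliques}
Every clique is $q$-isolated for every $q\ge2$.
\end{theorem}

Axenovich, Rollin and Ueckerdt~\cite{aru} proved that paths, stars and connected graphs on at most five vertices are $2$-isolated. They also separated certain pairs of trees, including, under the Erd\H{o}s--S\'os conjecture, any two trees of different orders. To our knowledge, the general case of two trees of the same order has remained open.

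Much of the remaining work finds parameters on which equivalent graphs must agree. These include the clique number~\cite{folkman,nr}, the chromatic number~\cite{savery} and the girth~\cite{rr}. The girth Ramsey theorem of Reiher and R\"odl~\cite{rr} also separates any two $3$-connected graphs. However, none of these results distinguishes a graph from the same graph with a pendant edge attached, which was the main difficulty in Theorem~\ref{thm:cliques}.

\subsection{Forcing colours in randomly perturbed graphs}
Our approach comes from work of Das and Treglown~\cite{dt} on the Ramsey properties of a dense graph to which random edges are added. To analyse a colouring that avoids the target graphs, they argue in two steps.

First, they find a vertex set $W$ with a \emph{global} property: every large subset of $W$ contains a monochromatic copy of a target minus a vertex. They deduce that an outside vertex sends only few red edges to $W$. Second, they consider a small graph that is joined to $W$ in blue. One blue edge inside it would complete a blue target, so the small graph must be entirely red. A related mechanism underlies the construction in~\cite{fglps}.

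The feature we exploit is that the small graph is forced to be red \emph{without any red edge leaving it}. If it is a copy of $H$, it can therefore be a whole monochromatic component, and then it does not extend to a larger connected graph. The task is to build the rest of the host without creating a monochromatic $H'$. Dense bipartite graphs are too rich for this, and we replace them with sparse structures.

\subsection{Our results}
Our first theorem resolves the problem for trees.

\begin{theorem}\label{thm:trees}
Every tree is $q$-isolated for every $q\ge2$. In particular, no two non-isomorphic trees are Ramsey equivalent.
\end{theorem}

The second concerns graphs with cycles. The \emph{$2$-density} $m_2(F)$ is the maximum of $(e(J)-1)/(v(J)-2)$ over subgraphs $J\subseteq F$ with $v(J)\ge3$, and is $0$ if $v(F)\le 2$. It exceeds $1$ exactly when $F$ contains a cycle.

\begin{theorem}\label{thm:edge}
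Let $H$ be a connected graph that contains a cycle. Suppose $H$ has an edge $e$ such that
\begin{itemize}
\item[(i)] some $3$-connected graph $B$ has a copy in $H$ but none in $H-e$, or
\item[(ii)] $m_2(H-e)<m_2(H)$.
\end{itemize}
Then $H$ is $q$-isolated for every $q\ge2$.
\end{theorem}

Taking $B=H$ in (i) covers all $3$-connected graphs. Condition (ii) holds when $H$ has exactly one cycle. It also holds when $H$ is \emph{strictly $2$-balanced}, meaning that all its proper subgraphs have smaller $2$-density. Together with Theorem~\ref{thm:trees}, this gives the following extension of Theorem~\ref{thm:cliques}.

\begin{corollary}\label{cor:classes}
For every $q\ge2$, the following graphs are $q$-isolated: $3$-connected graphs, connected strictly $2$-balanced graphs, connected graphs with at most one cycle, and complete bipartite graphs. In particular, almost every graph is $q$-isolated.
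\end{corollary}

Nothing beyond connectedness is assumed about the second graph in these statements. We do not, however, answer Question~\ref{q:main} in full. The remaining cases are described in Section~\ref{sec:conc}.

\subsection{Notation and organisation of the paper}
Graphs are finite and simple, and target graphs have at least one edge. Copies need not be induced. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. A \emph{$q$-colouring} is an edge-colouring with colours from $[q]:=\{1,\dots,q\}$. A \emph{monochromatic component} is a component of the graph formed by the edges of one colour.

A \emph{cycle of length $\ell\ge2$} in a family of sets consists of distinct members $A_1,\dots,A_\ell$ and distinct points $x_1,\dots,x_\ell$ with $x_i,x_{i+1}\in A_i$, with indices taken modulo $\ell$. Thus a family has no cycle of length $2$ exactly when any two members share at most one point.

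Section~\ref{sec:tools} collects our tools, and Section~\ref{sec:proofs} contains the proofs of the two theorems. We discuss open problems in Section~\ref{sec:conc}. Three of the tools are proved in Appendix~\ref{sec:app}.

\section{Useful tools}\label{sec:tools}

\epi{Give us the tools, and we will finish the job.}{Winston Churchill (1941)}

\subsection{Set systems without short cycles}
We need two standard constructions. The first is highly regular.

\begin{lemma}\label{lem:cells}
For all $k,q,g\ge2$ there are a finite set $V$ and partitions $\mc Q_1,\dots,\mc Q_q$ of $V$ into $k$-sets such that the parts of all $q$ partitions together form no cycle of length at most $g$.
\end{lemma}

The second supplies the global property. It is a variant of a construction of Erd\H{o}s and Hajnal~\cite{eh}.

\begin{lemma}\label{lem:global}
Let $d,g\ge2$ and $k,\ell,q\ge1$ be integers and let $0<\eps<1$. There are a finite set $X$, a partition of $X$ into $k$-sets called \emph{tiles}, and disjoint families $\mc E_1,\dots,\mc E_q$ of $d$-subsets of $X$ such that
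\begin{itemize}
\item[(a)] the number of tiles is a positive multiple of $\ell$;
\item[(b)] every subset of $X$ of size at least $\eps|X|$ contains a member of each $\mc E_i$;
\item[(c)] the tiles and the members of $\mc E_1\cup\dots\cup\mc E_q$ together form no cycle of length at most $g$.
\end{itemize}
\end{lemma}

\subsection{Graphs without a given tree}
Let $T$ be a tree on $t\ge3$ vertices, let $r$ be a leaf of $T$, and let $s$ be its neighbour. A vertex $x$ of a graph $F$ is \emph{saturated} if $F$ contains a copy of $T-r$ in which $x$ plays the role of $s$. If $F$ is $T$-free, all neighbours of such a vertex lie in this copy, so its degree is at most $t-2$.

\begin{lemma}\label{lem:es}
If $F$ is a $T$-free graph with $n$ vertices, of which $\sigma$ are saturated, then
\[2e(F)\le(t-3)n+\sigma .\]
\end{lemma}

Since $\sigma\le n$, this contains the Erd\H{o}s--S\'os bound $2e(F)\le(t-2)n$. The argument is not ours. It is the count of vertex orderings from the 2026 proof of the Erd\H{o}s--S\'os conjecture, which to our recollection was found by an AI system (see~\cite{bloom}). We reproduce it in full in the appendix, because we need to keep the term $\sigma$.

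The next lemma is a local form of a known fact; see, for example,~\cite{fgss}.

\begin{lemma}\label{lem:greedy}
Suppose that $T$ is not a star and that $F$ is $T$-free. If every vertex within distance $t$ of $x\in V(F)$ has degree exactly $t-2$, then $x$ and its neighbours form a copy of $K_{t-1}$.
\end{lemma}

\begin{proof}
Suppose not. Then some neighbour $y$ of $x$ has a neighbour $z\ne x$ that is not adjacent to $x$. As $T$ is not a star, it contains a path $a_0a_1a_2a_3$ in which $a_0$ is a leaf. Map $a_1,a_2,a_3$ to $x,y,z$, and extend this greedily to an embedding of $T-a_0$. This is possible because, whenever we need a new neighbour of an embedded vertex, at most $t-3$ other vertices are in use.

The resulting copy has $t-1$ vertices, including $x$ and $z$. It therefore contains at most $t-3$ neighbours of $x$. Hence $a_0$ can be embedded as well, a contradiction.
\end{proof}

\subsection{Locally sparse Ramsey graphs}
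A graph $P$ is a \emph{gluing} of its subgraphs $P'$ and $P''$ if $P=P'\cup P''$ and $P'\cap P''$ is empty, a single vertex, or a single edge with its two ends. A family of graphs is a \emph{forest of copies} if it can be ordered so that each member is glued in this way to the union of the earlier ones. We use the following form of the girth Ramsey theorem.

\begin{theorem}[Reiher and R\"odl~\cite{rr}]\label{thm:rr}
For every graph $F$ and all $q,N\ge2$, there are a graph $\Gamma$ and a family $\mc F$ of copies of $F$ in $\Gamma$ with the following properties.
\begin{itemize}
\item[(a)] In every $q$-colouring of $\Gamma$, some member of $\mc F$ is monochromatic.
\item[(b)] For every $\mc N\subseteq\mc F$ with $2\le|\mc N|\le N$ there is $\mc X\subseteq\mc F$ with $|\mc X|\le|\mc N|-2$ such that $\mc N\cup\mc X$ is a forest of copies.
\end{itemize}
\end{theorem}

Our constructions come with an intended colouring. To distinguish it from an arbitrary one, we call a graph \emph{labelled} if each edge carries a label from $[q]$. Copies of labelled graphs preserve labels.

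\begin{lemma}\label{lem:amalgam}
Let $q,N\ge2$, let $P$ be a labelled graph, and let $E$ be a non-empty set of edges of $P$ that all have the same label. Then there is a labelled graph $\widehat P$, the union of a family $\mc P$ of copies of $P$, such that
\begin{itemize}
\item[(a)] in every $q$-colouring of $\widehat P$, the copy of $E$ in some member of $\mc P$ is monochromatic;
\item[(b)] a vertex of a member of $\mc P$ that is not incident with its copy of $E$ lies in no other member;
\item[(c)] any $N$ or fewer members of $\mc P$ are contained in a subfamily of $\mc P$ that is a forest of copies.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:rr} to the graph $F$ consisting of $E$ and the vertices incident with it. Extend each member of $\mc F$ to a copy of $P$, using new vertices for $V(P)\setminus V(F)$. Let $\mc P$ be the family of these copies.

By Theorem~\ref{thm:rr}(b) with $|\mc N|=2$, two members of $\mc P$ share at most one vertex, or exactly the ends of an edge that lies in both their copies of $E$. So the labels are consistent, and members of $\mc P$ intersect exactly as the corresponding members of $\mc F$ do. All three properties follow.
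\end{proof}

\section{Proofs}\label{sec:proofs}

\epi{No man is an island, entire of itself.}{John Donne, \emph{Devotions upon Emergent Occasions} (1624)}

In both proofs we construct a Ramsey graph together with a colouring in which the target appears only as a whole monochromatic component.

\subsection{Proof of Theorem~\ref{thm:trees}}

\begin{prop}\label{prop:trees}
Let $T$ be a tree on $t\ge2$ vertices and let $q\ge2$. There is a $(T,q)$-Ramsey graph with a $q$-colouring in which every monochromatic component is a copy of $T$ or has fewer than $t$ vertices.
\end{prop}

\begin{proof}
If $T$ is a star, take the star with $q(t-2)+1$ edges. Give colour $1$ to $t-1$ of its edges, and each other colour to $t-2$ of them.

Now assume that $T$ is not a star, so that $k:=t-1\ge3$. Fix a leaf $r$ of $T$. Apply Lemma~\ref{lem:cells} with $g:=(qk)^{t+2}+1$, set $n:=|V|$, and call the parts of the partitions \emph{cells}. Fix a cell $Q_0\in\mc Q_1$, and let $G_0$ be the graph on $V$ obtained by placing a clique on every cell except $Q_0$. Form $G$ from $G_0$ by adding a copy $T^*$ of $T$ in which $T-r$ occupies $Q_0$ and $r$ is a new vertex.

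Colour the cliques from $\mc Q_c$ with colour $c$, and $T^*$ with colour $1$. Every monochromatic component other than $T^*$ then has at most $t-1$ vertices. It remains to show that $G$ is $(T,q)$-Ramsey. Suppose for a contradiction that $G$ has a $q$-colouring with no monochromatic $T$. Let $\mc W$ be the set of cells other than $Q_0$ whose cliques are not monochromatic.

\begin{claim}\label{clm:few}
$|\mc W|\le(qk)^{t+2}$.
\end{claim}

\begin{proof}
Let $\sigma_c$ be the number of vertices that are saturated in the colour-$c$ subgraph of $G_0$. We have $2e(G_0)=q(t-2)n-k(k-1)$. Summing Lemma~\ref{lem:es} over the colours therefore gives
\[\sum_{c\in[q]}(n-\sigma_c)\le k(k-1).\]
Call a vertex \emph{typical} if it lies outside $Q_0$ and is saturated in every colour. At most $k^2$ vertices are not typical. A typical vertex has degree $q(t-2)$ in $G_0$ and degree at most $t-2$ in each colour, so it has degree exactly $t-2$ in each colour.

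Suppose every vertex within distance $t$ of $x$ in $G_0$ is typical. By Lemma~\ref{lem:greedy}, the vertex $x$ lies in a monochromatic $K_k$ of each colour. The cells form no cycle of length at most $3$, so every $K_k$ in $G_0$ is a cell. Hence all $q$ cells containing $x$ are monochromatic.

Since $G_0$ has maximum degree less than $qk$, this applies to all but at most $k^2(qk)^t$ vertices $x$. Each vertex lies in $q$ cells, and the claim follows.
\end{proof}

A copy of $K_{t-1}$ with a pendant edge contains $T$. Thus no edge leaving a monochromatic cell has the colour of that cell.

Say that a vertex $x$ of a cell $Q$ is \emph{pinned in $Q$} if none of the other $q-1$ cells containing $x$ belongs to $\mc W\cup\{Q_0\}$. In that case these $q-1$ cells are monochromatic and have distinct colours. All other edges of $G$ at $x$ must then have the one remaining colour, which we call the \emph{free colour} of $x$. In particular, two adjacent vertices that are pinned in $Q$ have the same free colour.

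\begin{claim}\label{clm:none}
$\mc W=\emptyset$.
\end{claim}

\begin{proof}
Let $Q\in\mc W$. If all but at most one of its vertices were pinned in $Q$, they would share a free colour, and every edge of $Q$ would have this colour. So $Q$ has at least two vertices that lie in another cell of $\mc W\cup\{Q_0\}$.

Consider the bipartite incidence graph between the cells of $\mc W\cup\{Q_0\}$ and the vertices that lie in at least two of them. Every node other than $Q_0$ has degree at least $2$. If $\mc W\neq\emptyset$, this graph therefore contains a cycle. The cells then form a cycle of length at most $|\mc W|+1\le g$, a contradiction.
\end{proof}

By Claim~\ref{clm:none}, every vertex of $Q_0$ is pinned in $Q_0$. As $T^*-r$ is connected, these vertices all have the same free colour. Every edge of $T^*$ meets $Q_0$, so $T^*$ is monochromatic. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
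Let $T$ be a tree on $t$ vertices, and let $H'$ be a connected graph not isomorphic to $T$.

Suppose first that $H'$ contains a cycle. Lemma~\ref{lem:cells}, with $k=2$ and $qt$ partitions, gives a $qt$-regular graph $G$ of girth greater than $v(H')$. This graph contains no copy of $H'$. In any $q$-colouring of $G$, some colour has average degree at least $t$, and so contains $T$. This follows from Lemma~\ref{lem:es} if $t\ge3$, and is trivial if $t=2$.

If $H'$ is a tree, we may assume by symmetry that $v(H')\ge t$. Then $H'$ is not a subgraph of $T$, so the colouring in Proposition~\ref{prop:trees} has no monochromatic $H'$.

In both cases some graph is Ramsey for exactly one of $T$ and $H'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}
Fix $q$, $H$ and $e=uv$ as in the theorem, and set $h:=v(H)$. We treat the two cases together, using the following terms.
\begin{itemize}
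\item In Case (i), a graph is \emph{sparse} if it contains no copy of $B$, and every pair of vertices is \emph{loose}.
\item In Case (ii), set $\mu:=m_2(H)>1$ and $\varphi(J):=\mu v(J)-e(J)$. A graph $F$ is \emph{sparse} if $m_2(F)<\mu$. A pair $\{x,y\}$ is \emph{loose} in $F$ if $\varphi(J)\ge2\mu$ for all $J\subseteq F$ containing $x$ and $y$.
\end{itemize}
In both cases, subgraphs of sparse graphs are sparse, $H-e$ is sparse, and $H$ is not.

In Case (ii), a graph is sparse exactly when $\varphi(J)>2\mu-1$ for all its subgraphs $J$ with $v(J)\ge3$. Consequently, every subgraph $J$ of a sparse graph satisfies
\begin{equation}\label{eq:phi}
\varphi(J)\ge0,\qquad \varphi(J)\ge\mu\ \text{ if }v(J)\ge1,\qquad \varphi(J)\ge2\mu-1\ \text{ if }v(J)\ge2 .
\end{equation}
In particular, two vertices in different components of a sparse graph form a loose pair.

Our goal is the following counterpart of Proposition~\ref{prop:trees}.

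\begin{prop}\label{prop:edge}
For every $n\ge2$ there is an $(H,q)$-Ramsey graph with a $q$-colouring in which every connected monochromatic subgraph on at most $n$ vertices is sparse or lies in a monochromatic component isomorphic to $H$.
\end{prop}

From now on $n\ge 2$ is fixed.

\subsubsection{Safe labellings}
For a labelled graph $P$ and $c\in[q]$, let $P_c$ be the spanning subgraph formed by the edges with label $c$. We call $P$ \emph{$c$-safe} if $P_c$ is sparse and the ends of every edge with a label other than $c$ form a loose pair in $P_c$. This property passes to subgraphs, and it holds trivially if no edge has label $c$. We call $P$ \emph{locally $c$-safe} if all its subgraphs on at most $n$ vertices are $c$-safe.

\begin{claim}\label{clm:glue}
A gluing of two $c$-safe graphs is $c$-safe. The same holds for locally $c$-safe graphs.
\end{claim}

\begin{proof}
Let $P$ be a gluing of $P'$ and $P''$. Every induced subgraph of $P$ is a gluing of induced subgraphs of $P'$ and $P''$, so the second statement follows from the first. In Case (i), a $3$-connected subgraph of $P_c$ lies in $P'_c$ or in $P''_c$, and we are done.

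In Case (ii), it suffices to consider induced subgraphs $J$ of $P_c$. Put $J':=J\cap P'$, $J'':=J\cap P''$ and $J_0:=J'\cap J''$. Then $J_0$ is empty, a vertex, an edge, or a non-adjacent pair that is loose in both $P'_c$ and $P''_c$. By~\eqref{eq:phi} and the definition of looseness, $\varphi(J')$ and $\varphi(J'')$ are both at least $\varphi(J_0)$. Hence
\[\varphi(J)=\varphi(J')+\varphi(J'')-\varphi(J_0)\ge\max\{\varphi(J'),\varphi(J'')\}.\]
It follows that pairs that are loose in $P'_c$ or $P''_c$ remain loose in $P_c$.

Now let $v(J)\ge3$. If $J'$ or $J''$ has at least three vertices, the displayed inequality gives $\varphi(J)>2\mu-1$. Otherwise $J$ has at most two edges, and $\varphi(J)\ge3\mu-2>2\mu-1$. So $P_c$ is sparse.
\end{proof}

\begin{claim}\label{clm:piece}
If $e$ has label $j$ and all other edges of $H$ have label $i\ne j$, then $H$ is $c$-safe for every $c$.
\end{claim}

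\begin{proof}
Only $c=i$ and $c=j$ need checking. The graph $H-e$ is sparse. In Case (ii), if $J\subseteq H-e$ contains $u$ and $v$, then $m_2(H)=\mu$ gives $\varphi(J+e)\ge2\mu-1$, so $\varphi(J)\ge2\mu$. This settles $c=i$. For $c=j$ there is a single edge with label $c$, and every other edge joins two different components of the graph it spans on $V(H)$.
\end{proof}

\begin{claim}\label{clm:transfer}
Apply Lemma~\ref{lem:amalgam} to $P$ and $E$ with $N=n^2$. Let $Z\subseteq V(P)$ be a possibly empty set of vertices not incident with $E$. If $P-Z$ is locally $c$-safe, then so is the graph obtained from $\widehat P$ by deleting all copies of $Z$.
\end{claim}

\begin{proof}
A subgraph on at most $n$ vertices is covered by at most $n^2$ members of $\mc P$. By Lemma~\ref{lem:amalgam}(c), these are contained in a forest of copies. By Lemma~\ref{lem:amalgam}(b), deleting the copies of $Z$ leaves a forest of copies of $P-Z$. Now apply Claim~\ref{clm:glue} repeatedly.
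\end{proof}

\subsubsection{The forcing gadget}
Let $d$ be the degree of $u$ in $H$. We have $d\ge2$, since otherwise $H$ would be a gluing of $H-u$ and an edge, and hence sparse by Claim~\ref{clm:glue}. Apply Lemma~\ref{lem:global} with
\[k:=h-2,\qquad \ell:=e(H),\qquad g:=n,\qquad \eps:=\frac1{2qh\,e(H)},\]
and write the number of tiles as $L\,e(H)$. Take disjoint copies $X_2,\dots,X_q$ of $X$, each with its own tiles and families $\mc E_1,\dots,\mc E_q$.

Let $\Pi$ be the labelled graph made of the following \emph{pieces}.
\begin{itemize}
\item For all $1\le i<j\le q$, a copy $H_{ij}$ of $H$ on new vertices, in which $e$ has label $j$ and all other edges have label $i$.
\item On each tile of $X_j$, a copy of $H-\{u,v\}$ with all edges labelled $j$.
\item For each $i\ne j$ and each $A\in\mc E_i$ in $X_j$, a copy of $H-u$ with all edges labelled $i$, called a \emph{guard}. The neighbours of $u$ are represented by the vertices of $A$, and all other vertices of the guard are new.
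\end{itemize}
By Lemma~\ref{lem:global}(c), two pieces share at most one vertex.

We extend $\Pi$ to a labelled graph $\Pi^+$ as follows. Add a copy $H^*$ of $H$ on new vertices, with all edges labelled $1$. For each $j\ge2$, divide the tiles of $X_j$ among the edges of $H^*$, assigning $L$ tiles to each edge. If a tile of $X_j$ is assigned to $ab$, join it to $a$ and $b$ by edges with label $j$, so that the tile together with $a$ and $b$ carries a copy of $H-e$ in which $a$ and $b$ represent $u$ and $v$. Note that no edge with label $1$ leaves $H^*$.

The next claim is the two-step forcing argument described in the introduction.

\begin{claim}\label{clm:force}
Consider a $q$-colouring of $\Pi^+$ in which, for each $c\in[q]$, the edges of $\Pi$ with label $c$ all have the same colour. Then there is a monochromatic copy of $H$.
\end{claim}

\begin{proof}
Suppose not. Distinct labels $i<j$ must receive distinct colours, as otherwise $H_{ij}$ is monochromatic. After renaming the colours, every edge of $\Pi$ has its label as its colour.

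Let $a\in V(H^*)$, $j\ge2$ and $i\ne j$. The vertices of $X_j$ joined to $a$ in colour $i$ contain no $A\in\mc E_i$, since $a$ and the guard on $A$ would form a copy of $H$ in colour $i$. By Lemma~\ref{lem:global}(b), there are fewer than $\eps|X|$ such vertices.

Now let $ab$ be an edge of $H^*$ and let $j\ge2$. The number of edges from $\{a,b\}$ to $X_j$ that do not have colour $j$ is less than
\[2q\eps|X|=L(h-2)/h<L.\]
So for some tile of $X_j$ assigned to $ab$, the whole copy of $H-e$ has colour $j$. Hence $ab$ does not have colour $j$. As this holds for every $j\ge2$, all edges of $H^*$ have colour $1$, a contradiction.
\end{proof}

\begin{claim}\label{clm:safe}
The graph $\Pi$ is locally $c$-safe for every $c\in[q]$, and $\Pi^+$ is locally $c$-safe for every $c\ge2$.
\end{claim}

\begin{proof}
Every piece is $c$-safe, being a subgraph of a labelled graph from Claim~\ref{clm:piece}. A cycle of length at most $n$ in $\Pi$ that used edges of more than one piece would yield a cycle forbidden by Lemma~\ref{lem:global}(c). So in a subgraph of $\Pi$ on at most $n$ vertices, every block lies in a single piece. A graph is built from its blocks by gluing, so the first statement follows from Claim~\ref{clm:glue}.

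Now fix $c\ge2$. Let $Y$ consist of $H^*$ and the copies of $H-e$ through the tiles of $X_c$. It is obtained from $H^*$ by gluing on labelled copies of $H$ from Claim~\ref{clm:piece}, so it is $c$-safe. Every edge with label $c$ that meets $V(Y)=V(H^*)\cup X_c$ belongs to $Y$. Thus every $J\subseteq\Pi^+_c$ on at most $n$ vertices is the disjoint union of a graph $J'\subseteq Y_c$ and a graph $J''\subseteq\Pi_c$ that avoids $V(Y)$. Both are sparse, so $J$ is sparse. This completes Case (i).

In Case (ii), suppose also that $J$ contains the ends of an edge $xy$ whose label is not $c$. We must show that $\varphi(J)=\varphi(J')+\varphi(J'')\ge2\mu$. There are three easy possibilities.
\begin{itemize}
\item If $J'$ and $J''$ each contain one end, we use~\eqref{eq:phi}.
\item If both ends lie in $J''$, we use that $\Pi$ is locally $c$-safe.
\item If $xy$ is an edge of $H^*$, we use that $Y$ is $c$-safe.
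\end{itemize}
Otherwise $xy$ is an edge of a guard and $x,y\in X_c$. Then $x$ and $y$ lie in different tiles, and they represent adjacent neighbours of $u$. So $H$ contains a triangle, and $\mu\ge2$.

Put $Z:=V(J')\cap V(H^*)$. For a tile $S$ of $X_c$ assigned to $ab$, let $J_S$ be the part of $J'$ induced on $S\cup\{a,b\}$, and set
\[\delta_S:=\varphi(J_S)-\mu\,|Z\cap\{a,b\}|.\]
Then $\varphi(J')=\mu|Z|+\sum_S\delta_S$. Every $\delta_S$ is non-negative, by~\eqref{eq:phi} and because $\{a,b\}$ is loose in $Y_c$. So we are done if $|Z|\ge2$.

If $|Z|=1$, then~\eqref{eq:phi} gives $\delta_S\ge\mu-1$ for each of the two tiles containing $x$ or $y$. Hence $\varphi(J')\ge3\mu-2\ge2\mu$. If $Z=\emptyset$, these two tiles have $\delta_S\ge\mu$, and again $\varphi(J')\ge2\mu$.
\end{proof}

\subsubsection{The host graph}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Set $G^{(0)}:=\Pi^+$. For $c=1,\dots,q$ in turn, let $G^{(c)}$ be obtained by applying Lemma~\ref{lem:amalgam} to $G^{(c-1)}$ with $N=n^2$ and $E=E_c$. Here $E_c$ is the set of all edges with label $c$ in the copies of $\Pi$ from which $G^{(c-1)}$ was built. Let $G:=G^{(q)}$.

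Any $q$-colouring of $G$ contains a copy of $G^{(q-1)}$ in which $E_q$ is monochromatic. Inside it there is a copy of $G^{(q-2)}$ in which $E_{q-1}$ is monochromatic, and so on. We arrive at a copy of $\Pi^+$ to which Claim~\ref{clm:force} applies. Thus $G$ is $(H,q)$-Ramsey.

Now colour each edge of $G$ by its label. Call the vertices of the copies of $H^*$ \emph{special}. By induction and Lemma~\ref{lem:amalgam}(b), at every stage each special vertex lies in only one copy of $\Pi^+$, and so is not incident with the next set $E_c$. Therefore every copy of $H^*$ is a component in colour $1$.

By Claims~\ref{clm:transfer} and~\ref{clm:safe}, the graph $G$ is locally $c$-safe for each $c\ge2$, and deleting its special vertices leaves a locally $1$-safe graph. So a connected monochromatic subgraph on at most $n$ vertices is sparse unless it lies in a copy of $H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
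Let $H'$ be a connected graph not isomorphic to $H$, and take $n:=\max\{v(H),v(H')\}$.

{\noindent\bf Case 1: $H'$ is sparse.}
Give every edge of $H'$ label $1$, and apply Lemma~\ref{lem:amalgam} with $P=H'$, $E=E(H')$ and $N=n^2$. The resulting graph is $(H',q)$-Ramsey. By Claim~\ref{clm:transfer}, its subgraphs on at most $n$ vertices are sparse, so it contains no copy of $H$.

{\noindent\bf Case 2: $H'$ is not sparse and is not a subgraph of $H$.}
The graph from Proposition~\ref{prop:edge} is $(H,q)$-Ramsey, and the colouring given there has no monochromatic $H'$.

{\noindent\bf Case 3: $H'$ is not sparse and is a proper subgraph of $H$.}
Since $H-e$ is sparse, $H'$ contains $e$ and $H'-e$ is sparse. So $H'$ satisfies the hypothesis of the theorem with the same graph $B$, or with the same value of $\mu$. Moreover, $H$ is not sparse and is not a subgraph of $H'$. Case 2 therefore applies with the two graphs exchanged.

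In each case some graph is Ramsey for exactly one of $H$ and $H'$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

\epi{And miles to go before I sleep.}{Robert Frost, \emph{Stopping by Woods on a Snowy Evening} (1923)}

Our results restrict any pair that answers Question~\ref{q:main} positively. Both graphs must contain a cycle. In each of them, deleting any one edge must preserve the $2$-density and leave a copy of every $3$-connected subgraph. A graph that we do not cover is the triangle with a further triangle attached at each vertex.

The obstacle is the second forcing step, in which a single wrongly coloured edge of $H^*$ has to complete a copy of $H$. This requires many copies of $H-e$, and they are harmless only if gluing them together cannot recreate $H$. Further progress seems to require several wrongly coloured edges to act together.

Propositions~\ref{prop:trees} and~\ref{prop:edge} suggest an intermediate problem. They answer it positively for all the graphs covered here.

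\begin{question}
Does every connected graph $H$ have an $(H,2)$-Ramsey graph with a $2$-colouring in which each monochromatic copy of $H$ is a whole monochromatic component?
\end{question}

A positive answer would show that no connected graph is $2$-equivalent to a connected graph that properly contains it.

\appendix

\section{Proofs of useful tools}\label{sec:app}

\epi{The little things are infinitely the most important.}{Arthur Conan Doyle, \emph{A Case of Identity} (1891)}

\subsection{Proof of Lemma~\ref{lem:cells}}
Let $\Lambda$ be the free product of cyclic groups $C_1,\dots,C_q$ of order $k$. A free product of finitely many finite groups is residually finite~\cite{gruenberg}. So there is a homomorphism from $\Lambda$ onto a finite group $V$ that sends no non-empty reduced word with at most $g$ syllables to the identity. Let $\mc Q_i$ consist of the left cosets of the image of $C_i$.

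Suppose these cosets form a cycle of length $\ell\le g$ through the points $x_1,\dots,x_\ell$. Consecutive cosets meet, so they come from different partitions. The product of the elements $x_i^{-1}x_{i+1}$ is therefore the image of a reduced word with $\ell$ syllables. But this product is the identity, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:global}}
Let $m$ be a large multiple of $k\ell$, and partition an $m$-set $X$ into tiles of size $k$. Set $p:=m^{1-d+1/(2g)}$. Independently for each $d$-subset of $X$, put it into exactly one of $\mc E_1,\dots,\mc E_q$, each with probability $p$, or into none of them.

A fixed set of size $\lceil\eps m\rceil$ contains $\Omega(m^{1+1/(2g)})$ members of $\mc E_i$ in expectation. By Chernoff's inequality and a union bound over at most $q2^m$ choices, with high probability every such set contains at least $m$ members of every $\mc E_i$.

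The tiles are disjoint, so any cycle of length at most $g$ uses $j\ge1$ random sets. Two consecutive points that lie in a common tile determine each other up to $k$ choices, so there are $O(m^j)$ choices for the points of the cycle. The expected number of such cycles is thus
\[\sum_{j=1}^g O\big(m^j(m^{d-2}p)^j\big)=O(m^{1/2}).\]
With high probability there are fewer than $m$ of them. Deleting one random set from each of these cycles gives the required families. \qed

\subsection{Proof of Lemma~\ref{lem:es}}
A \emph{mark} is a pair $(\pi,i)$, where $\pi=(x_0,\dots,x_{n-1})$ is an ordering of $V(F)$ and $x_0x_i\in E(F)$. There are $2e(F)(n-1)!$ marks.

Let $S$ be a rooted tree with at least two vertices. The mark $(\pi,i)$ is \emph{$S$-good} if $F[\{x_0,\dots,x_i\}]$ contains a copy of $S$ rooted at $x_0$, and is \emph{$S$-bad} otherwise. Let $b(S)$ be the number of $S$-bad marks. Let $f(S)\le n!$ be the number of orderings that have an $S$-good mark. We prove by induction that
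\begin{equation}\label{eq:bad}
b(S)\le(v(S)-2)\,n!.
\end{equation}
If $v(S)=2$, there are no bad marks. So let $v(S)\ge3$.

Suppose first that the root of $S$ is a leaf. Let $S'$ be obtained by deleting it and making its neighbour the root. Consider an $S'$-good mark $(\pi,i)$ that is not the first $S'$-good mark of $\pi$. There is then a copy of $S'$ rooted at $x_0$ within $\{x_0,\dots,x_{i-1}\}$. Exchanging $x_0$ and $x_i$ produces an $S$-good mark, and this map is injective. Hence
\begin{equation}\label{eq:leaf}
b(S)\le b(S')+f(S'),
\end{equation}
which gives~\eqref{eq:bad}.

Otherwise $S$ is the union of two smaller rooted trees $S_1$ and $S_2$, each with at least one edge, that share only the root. At most $b(S_1)+n!$ marks are $S_1$-bad or are the first $S_1$-good mark of their ordering. Let $(\pi,i)$ be any other $S$-bad mark, and let $(\pi,j)$, with $j<i$, be the first $S_1$-good mark of $\pi$. Write $\pi=(x_0,A,C,D)$, where $A=(x_1,\dots,x_j)$ and $C=(x_{j+1},\dots,x_i)$. Map $(\pi,i)$ to the mark
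\[\big((x_0,C,A,D),\,i-j\big).\]

This mark is $S_2$-bad, since otherwise the copies of $S_1$ and $S_2$ would combine into a copy of $S$. The map is also injective. Indeed, the new mark determines $C$. Then $A$ is the shortest segment following $C$ that ends at a neighbour of $x_0$ and, together with $x_0$, contains a copy of $S_1$ rooted at $x_0$. Therefore
\[b(S)\le b(S_1)+n!+b(S_2)\le(v(S)-2)\,n!,\]
as $v(S_1)+v(S_2)=v(S)+1$. This proves~\eqref{eq:bad}.

Finally, root $T$ at $r$ and $T-r$ at $s$. Since $F$ is $T$-free, every mark is $T$-bad. An ordering with a $(T-r)$-good mark starts at a saturated vertex, so $f(T-r)\le\sigma(n-1)!$. By~\eqref{eq:leaf} and~\eqref{eq:bad},
\[2e(F)(n-1)!=b(T)\le(t-3)\,n!+\sigma(n-1)!.\]
Dividing by $(n-1)!$ completes the proof. \qed

\end{document}
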